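# Choice in all finite types need not compute the hyperjump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normann and Sanders asked for a ZFC proof that some partial realiser of their choice principle NCC does not compute Kleene's quantifier ∃³. This was known under the Continuum Hypothesis. We prove more in ZFC: there are choice functions for all finite types which together, and with ∃², compute only reals g with ω₁^g = ω₁^CK. The proof uses the idea of van den Berg and Passmann of replacing extensionality by witnessed reflection of apartness. We also settle the version of the problem in which arbitrary type 2 parameters are allowed: it has a positive answer exactly when the continuum is a regular cardinal.

## 1. The problem and the results

We work in ZFC. Let Tp(0) = ℕ, and let Tp(k+1) be the set of all functions Tp(k) → ℕ. A *real* is an element of Tp(1), and 𝔠 = 2^ℵ₀. The functionals ∃² and ∃³ decide whether an element of Tp(1), respectively Tp(2), has a zero. Computability means Kleene's S1–S9 computability [4, 6].

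A *partial NCC-realiser* is a partial functional ζ with the following property. Whenever Y is a total type 2 functional with

∀n ∃m ∃f∈2^ℕ Y(f,m,n) = 0,

the value g = ζ(Y) is defined and satisfies ∀n ∃f∈2^ℕ Y(f,g(n),n) = 0.

### Previous results

Normann and Sanders [9] proved the following.

- Every total NCC-realiser computes ∃³.
- Under CH there is a countably based partial NCC-realiser, and such a realiser does not compute ∃³.
- The existence of a countably based partial NCC-realiser is equivalent to CH.

By the last result, their method cannot work without CH. They conjectured that partial realisers can nevertheless be much weaker than total ones, and asked for "a ZFC-proof of the existence of a partial realiser for NCC that does not compute ∃³". I know of no later progress on this question.

### New results

A *choice system* is a sequence χ = (χ_k)_{k≥1}, where χ_k is defined on the Y ∈ Tp(k+1) that have a zero, and Y(χ_k(Y)) = 0. In particular, χ chooses an element from every nonempty subset of each Tp(k), k ≥ 1.

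**Theorem 1.** Let y be a non-hyperarithmetical real, and let 𝓕 be a set of at most 𝔠 functionals of type 2. There is a choice system χ such that:

(a) if a real g is computable from χ and ∃², then ω₁^g = ω₁^CK and y is not hyperarithmetical in g;

(b) for no F ∈ 𝓕 is ∃³ computable from χ, ∃² and F.

**Corollary 2.** There is a partial NCC-realiser which, even with ∃², does not compute Kleene's 𝒪. Hence it computes neither the Suslin functional nor ∃³. Moreover, the reals that every partial NCC-realiser computes with ∃² are exactly the hyperarithmetical ones.

This answers the question in [9]. It removes CH and lowers the bound from ∃³ to 𝒪. Theorem 1 also replaces NCC by choice in all finite types.

Arbitrary type 2 parameters change the answer. For a well-ordering ≺ of the reals, let min_≺(Y) be the ≺-least zero of Y, undefined if there is none.

**Theorem 3.** Let ≺ be a well-ordering of the reals of order type 𝔠.

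(a) Every partial NCC-realiser computes min_≺ relative to some type 2 functional.

(b) There is a partial NCC-realiser that computes ∃³ relative to no type 2 functional if and only if 𝔠 is regular.

The existence statement in (b) is therefore independent of ZFC and strictly weaker than CH. It holds when 𝔠 = ℵ₂. It fails after adding ℵ_{ω₁} Cohen reals to a model of GCH.

### Method and credit

A choice oracle must be extensional: equal inputs must get equal answers, even when they are produced by different programs. This is a constraint about uncountable objects.

Van den Berg and Passmann [1] use extensionality in converse form. A functional comes with data that turn evidence that two outputs are apart into evidence that the inputs are apart. We impose this requirement, hereditarily, on approximations to χ. It then becomes a Δ¹₁ property of a countable approximation that it extends to a genuine choice system, and the basis theorems for Σ¹₁ sets apply.

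The approximations are infinite versions of Kreisel's formal neighbourhoods [5]. Normann and Sanders [8] obtained a similar bound on ω₁ for a realiser of Heine–Borel compactness.

The regular case of Theorem 3 follows the usual support argument for countably based functionals [3]. The singular case uses an Ulam matrix in the manner of Mazur [7] and a transfinite form of Grilliot's trick [2]. A related recursion along a well-ordering of the reals appears in [10].

## 2. Computations

A *state* p = (e; **b**) consists of an index e and a finite list **b** of objects of pure types. The relation "p converges with value v" is defined inductively. The index determines which scheme applies. We need only the following description of the schemes.

- **Structural schemes (S1–S6, S9).** There are at most two premises. The premises and the value are determined by e, the numerical arguments, and the values of earlier premises. Arguments of higher type are passed on without being inspected.
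- **S7.** {e}(f, n, **b**) = f(n), for f of type 1.
- **S8.** {e}(Φ, **b**) = Φ(G), where Φ has type k+2 and G = λx^k.{d}(Φ, x, **b**). All the premises p_x = (d; Φ, x, **b**) must converge.

A call to a partial oracle is like S8, and its argument must also lie in the domain of the oracle. To compute a partial functional means to compute an extension of it. We use the recursion theorem, and the substitution of computable total objects for arguments, in the usual way [4, 6].

For a choice system χ we use the following scheme. It is at least as strong as an oracle call, since it passes the chosen object on as an argument.

- **C_k.** {e}(**b**) = {d′}(χ_k(Y), **b**), where Y = λx^k.{d}(x, **b**). All the premises p_x = (d; x, **b**) must converge, and Y must have a zero. The last premise is p′_a = (d′; a, **b**), with a = χ_k(Y).

We write {e}^χ for computation with S1–S9 and all the schemes C_k.

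The function χ₁ yields a partial NCC-realiser. For a real x put x⁺(i) = min(1, x(i+1)). For Y satisfying the hypothesis of NCC, define

ζ_χ(Y)(n) = χ₁(λx. Y(x⁺, x(0), n))(0).

Each call to ζ_χ can be replaced by a use of C₁. So whatever is computable from ζ_χ is computable from χ, using C₁ only.

## 3. Descriptions, apartness and conditions

By recursion on k we define *descriptions* of type k, a symmetric relation # of *apartness* between them, and the set [U] ⊆ Tp(k) of objects that fit a description U.

A description of type 0 is a number n. We put [n] = {n}, and n # m means n ≠ m.

A description of type k+1 is a set U of pairs (u,n), where u is a description of type k and n ∈ ℕ, that reflects apartness:

if (u,n), (v,m) ∈ U and n ≠ m, then u # v.

For descriptions of type k+1 we define:

- U # V if there are (u,n) ∈ U and (v,m) ∈ V such that n ≠ m and not u # v;
- G ∈ [U] if G(x) = n whenever (u,n) ∈ U and x ∈ [u].

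No description is apart from itself.

**Lemma 4.**

(i) If U # V, then [U] ∩ [V] = ∅.

(ii) If no two members of a family of descriptions of type k are apart, then some element of Tp(k) fits them all.

*Proof.* We use induction on the type. Both statements are clear at type 0. Assume them at type k.

For (i), let (u,n) ∈ U and (v,m) ∈ V witness U # V. By (ii) at type k there is an x ∈ [u] ∩ [v]. Any G ∈ [U] ∩ [V] would satisfy n = G(x) = m, which is impossible.

For (ii), put G(x) = n if some member of the family contains a pair (u,n) with x ∈ [u]. Put G(x) = 0 if there is no such pair. If (u,n) and (v,m) both apply to x, then u and v are not apart, by (i) at type k. Since no two members of the family are apart, n = m. So G is well defined, and it fits every member. ∎

A *promise* of type k ≥ 1 is a pair (U,a), where U is a description of type k+1 and (a,0) ∈ U. A choice system *obeys* the promise if χ_k(Y) ∈ [a] for all Y ∈ [U]. Every such Y has a zero, because [a] ≠ ∅.

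A *condition* is a set c of promises that satisfies converse extensionality:

(CE)  if (U,a), (V,b) ∈ c have the same type and a # b, then U # V.

The union of a chain of conditions is a condition. By the *size* of an object we mean the cardinality of its transitive closure, and "countable" refers to this size.

**Lemma 5.** Every condition c is obeyed by some choice system.

*Proof.* Let Y ∈ Tp(k+1) have a zero. Consider the promises (U,a) ∈ c of type k with Y ∈ [U]. If there are none, let χ_k(Y) be any zero of Y.

Otherwise, by Lemma 4(i), no two of these U are apart. By (CE), no two of the corresponding a are apart. By Lemma 4(ii), choose χ_k(Y) to fit all of these a. It is a zero of Y, because (a,0) ∈ U and Y ∈ [U]. ∎

## 4. Tables

A *formal state* is like a state, with descriptions in place of objects. A state *fits* a formal state if they have the same index and each argument fits the corresponding description.

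Let c be a condition. A *c-table* is a set T of pairs (p,v), where p is a formal state and v ∈ ℕ. Each (p,v) ∈ T must satisfy the clause for the scheme of p.

1. **Structural.** The value v follows by the scheme from entries of T for the premises.
2. **S7.** If the first two arguments of p are U and n, then (n,v) ∈ U.
3. **S8.** If the first argument of p is U, then there is a V with (V,v) ∈ U such that (p_u,n) ∈ T for all (u,n) ∈ V.
4. **C_k.** There is a promise (V,a) ∈ c of type k such that (p_u,n) ∈ T for all (u,n) ∈ V, and (p′_a,v) ∈ T.

A table need not be well founded. It does not guarantee convergence, but it fixes the value if there is one.

**Lemma 6 (soundness).** Let χ obey c, let T be a c-table, and let (p,v) ∈ T. If a state q fits p and converges relative to χ, then its value is v.

*Proof.* We use induction on the computation of q. For a structural scheme, apply the induction hypothesis to the premises in order. The case S7 is immediate.

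For S8, let V be as in clause 3. Let G be the total functional computed by the premises q_x. If (u,n) ∈ V and x ∈ [u], then q_x fits p_u, so G(x) = n by induction. Thus G ∈ [V]. The first argument Φ of q fits U and (V,v) ∈ U, so Φ(G) = v.

For C_k, let (V,a) be as in clause 4. As in the previous case, the functional Y computed by the premises q_x lies in [V]. Hence χ_k(Y) ∈ [a]. The last premise of q therefore fits p′_a, and has value v by induction. ∎

For a real x, let x̂ be its graph. This is a description with [x̂] = {x}. For F ∈ Tp(2) and a set S of reals, put

F|S = {(x̂, F(x)) : x ∈ S}.

This is a description, and [F|S] consists of the functionals that agree with F on S.

**Lemma 7 (small tables).** Let χ obey a condition c of size at most κ, where κ is infinite. Let F₁,…,F_j ∈ Tp(2). There are a set S of reals, a condition c′ ⊇ c and a c′-table T, all of size at most κ, such that for all indices e and lists **n** of numbers,

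{e}^χ(F₁,…,F_j, **n**) = v implies ((e; F₁|S,…,F_j|S, **n**), v) ∈ T.

We do not claim that χ obeys c′.

*Proof.* Take a sufficiently large regular θ and an elementary submodel M ≺ H(θ) of cardinality at most κ. Let M contain χ, the F_i, and every element of the transitive closure of {c}. Put S_k = Tp(k) ∩ M and S = S₁.

Define n̂ = n for numbers, and

Ĝ = {(x̂, G(x)) : x ∈ S_k} for G ∈ S_{k+1}.

For reals this agrees with the earlier notation. For type 2 functionals it gives G|S. We prove two facts by induction on the type. Both are trivial at type 0.

*(A) For G, H ∈ S_k, the objects Ĝ and Ĥ are descriptions, and Ĝ # Ĥ if and only if G ≠ H.*

Let G, H have type k+1. By induction, Ĝ and Ĥ reflect apartness. Also by induction, Ĝ # Ĥ holds exactly when G(x) ≠ H(x) for some x ∈ S_k. By elementarity, this is equivalent to G ≠ H.

*(B) If U is a description of type k occurring hereditarily in c, and G ∈ S_k, then Ĝ # U if and only if G ∉ [U].*

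Let U have type k+1. By induction, Ĝ # U holds exactly when there are (u,n) ∈ U and x ∈ S_k ∩ [u] with G(x) ≠ n. Each such u belongs to M. So by elementarity this is equivalent to G ∉ [U].

Let c′ consist of c together with all pairs (Ŷ, â), where k ≥ 1, Y ∈ S_{k+1} has a zero, and a = χ_k(Y). These pairs are promises, since a ∈ S_k and Y(a) = 0.

We check (CE). Between two new promises it follows from (A), because χ_k is a function. Now let (Ŷ, â) be new, let (V,b) ∈ c, and suppose â # b. By (B), χ_k(Y) ∉ [b]. Since χ obeys c, it follows that Y ∉ [V]. By (B) again, Ŷ # V. Thus c′ is a condition.

Let T consist of the pairs (p̂, v), where p is a state with arguments in M that converges to v relative to χ. Here p̂ is obtained by replacing each argument x by x̂.

Clauses 1 and 2 are immediate. For clause 3, the functional G computed by the premises belongs to M by elementarity, and V = Ĝ is as required. For clause 4, the functional Y belongs to M, and its new promise is as required. The bounds on size are clear. ∎

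## 5. Proof of Theorem 1

We use the following combination of the basis theorems of Gandy and Kreisel [11, Chapter III].

> **Basis theorem.** Let r and y be reals, with y not hyperarithmetical in r. Every nonempty Σ¹₁(r) set of reals has a member u such that ω₁^{r⊕u} = ω₁^r and y is not hyperarithmetical in r⊕u.

Indeed, the members with ω₁^{r⊕u} = ω₁^r form a Σ¹₁(r) set. It is nonempty by Gandy's theorem. Kreisel's theorem, applied to this set, gives the second requirement.

### Part (a)

Countable descriptions are coded by reals, where a code of type k+1 lists codes for its pairs. For each k, the following are arithmetical: being a code of type k, and equality and apartness of the coded descriptions. The defining formulas can be found recursively in k, so these relations are Δ¹₁ uniformly in k.

All other quantifiers in the definitions of "condition" and "table" range over listed items. So "u codes a countable condition c′ and a countable c′-table" is Δ¹₁.

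We build countable conditions c₀ ⊆ c₁ ⊆ ⋯ and reals r₀, r₁, … such that:

- a code for c_e is recursive in r_e;
- ω₁^{r_e} = ω₁^CK;
- y is not hyperarithmetical in r_e.

Start with c₀ = ∅ and a recursive r₀. At stage e, let 𝒜_e be the set of codes of tuples (c′, T, S, f) in which

- c′ ⊇ c_e is a countable condition and T is a countable c′-table;
- S is a countable set of reals and f is a real;
- ((e; ∃²|S, n), f(n)) ∈ T for every n.

Since ∃² has an arithmetical graph, 𝒜_e is Σ¹₁(r_e). If 𝒜_e is empty, put c_{e+1} = c_e and r_{e+1} = r_e. Otherwise choose u ∈ 𝒜_e by the basis theorem. Let c_{e+1} be the condition coded by u, and put r_{e+1} = r_e ⊕ u.

Let χ be any choice system that obeys ⋃_e c_e. Suppose that g = λn.{e}^χ(∃², n) is total. Lemma 7, applied to χ and c_e, shows that 𝒜_e is nonempty. So a tuple (c_{e+1}, T, S, f) was chosen at stage e.

The state (e; ∃², n) fits (e; ∃²|S, n), and χ obeys c_{e+1}. By Lemma 6, g = f. Hence g is recursive in r_{e+1}. This proves (a) for every such χ.

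### Part (b)

We may assume 𝓕 ≠ ∅. List the pairs (e,F) ∈ ℕ × 𝓕 in a sequence of length 𝔠, allowing repetitions. Let Y₀ be the type 2 functional with constant value 1.

We build an increasing chain of conditions c^ξ, for ξ < 𝔠, where c^ξ has size at most |ξ| + ℵ₀. Start with c⁰ = ⋃_e c_e, and take unions at limits.

At stage ξ, let (e,F) be the ξ-th pair. Ask whether {e}^{χ′}(∃², F, Y₀) converges for some χ′ that obeys c^ξ. If not, put c^{ξ+1} = c^ξ. If so, Lemma 7 gives a condition c^{ξ+1} ⊇ c^ξ of the required size, a set S of fewer than 𝔠 reals, and a c^{ξ+1}-table with an entry

((e; ∃²|S, F|S, Y₀|S), v).

By Lemma 5, let χ obey the union of the chain. Then χ satisfies (a).

Suppose that {e}^χ(∃², F, Y) = ∃³(Y) for all Y, where F ∈ 𝓕. Then the answer at a stage for (e,F) was yes. Let S and v be as chosen there, and pick a real z ∉ S. Let Y_z be 0 at z and 1 elsewhere.

Both Y₀ and Y_z fit Y₀|S. Lemma 6 gives ∃³(Y₀) = v = ∃³(Y_z), a contradiction. ∎

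### Proof of Corollary 2

Take ζ_χ with χ as in Theorem 1. We have ω₁^𝒪 > ω₁^CK, and both the Suslin functional and ∃³ compute 𝒪. This gives the first assertion. For the second, ∃² computes every hyperarithmetical real [4], and Theorem 1(a) excludes any other given real y. ∎

### Sharpness

The bound in Theorem 1(a) cannot be improved to "hyperarithmetical". Nor can it be obtained by choosing least elements.

**Proposition 8.**

(i) Every partial NCC-realiser computes, with ∃², a non-hyperarithmetical real.

(ii) For every well-ordering ≺ of the reals, min_≺ and ∃² compute 𝒪.

*Proof.* (i) Take disjoint Π¹₁ sets P₀, P₁ ⊆ ℕ that no hyperarithmetical set separates. The relation "m ≤ 1 and n ∉ P_m" has the form ∃f∈2^ℕ Y(f,m,n) = 0, with Y computable from ∃². For each n it holds for some m. If g = ζ(Y), then {n : g(n) = 1} contains P₀ and is disjoint from P₁.

(ii) Read a real z as a sequence (z_i) of reals. Put i <_z j if z_i ≺ z_j, or if z_i = z_j and i < j. This is a well-ordering of ℕ, uniformly computable from z, min_≺ and ∃². As z varies, its order type is unbounded in ω₁.

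Let Γ be a monotone arithmetical operator whose least fixed point is Π¹₁-complete. Using ∃² and the recursion theorem, iterate Γ along <_z, and let I_z be the union of the stages. The test Γ(I_z) ⊆ I_z converges for every z and succeeds for some z. Use min_≺ to select such a z. Then I_z is the least fixed point. ∎

## 6. Proof of Theorem 3

Enumerate the reals in the order ≺ as r_α, for α < 𝔠. Fix a partial NCC-realiser ζ.

For nonempty Z ⊆ 2^ℕ, let Y_Z(f,m,n) be 0 if f ∈ Z and f(0) = m, and 1 otherwise. Put ν(Z) = ζ(Y_Z)(0). Thus ν(Z) is the first bit of some element of Z.

A sequence (Z_ξ)_{ξ<λ} *converges* to Z if, for each z, the equivalence z ∈ Z_ξ ⇔ z ∈ Z holds for all sufficiently large ξ < λ.

**Lemma 9.** Let λ < 𝔠 be an infinite regular cardinal. There are nonempty sets Z_ξ ⊆ 2^ℕ, for ξ ≤ λ, such that (Z_ξ)_{ξ<λ} converges to Z_λ and ν(Z_ξ) ≠ ν(Z_λ) for all ξ < λ.

*Proof.* Suppose not. Since λ⁺ ≤ 𝔠, we can choose distinct points a_ξ ∈ 2^ℕ (ξ < λ) with first bit 0, and distinct points b_γ ∈ 2^ℕ (γ < λ⁺) with first bit 1. For each γ < λ⁺ fix an injection e_γ: γ → λ. For β < λ⁺ and ξ < λ put

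B_{β,ξ} = {b_γ : β < γ < λ⁺ and e_γ(β) < ξ}.

Fix β. As ξ → λ, the sets {a_ξ} ∪ B_{β,ξ} converge to {b_γ : γ > β}, on which ν is 1. By our supposition, there is a ξ(β) < λ with

ν({a_{ξ(β)}} ∪ B_{β,ξ(β)}) = 1.

By the pigeonhole principle, there are distinct β_η, for η < λ, with the same value ξ(β_η) = ξ*.

Since e_γ is injective, each b_γ belongs to B_{β_η,ξ*} for fewer than λ values of η. As λ is regular, these values are bounded in λ. So, as η → λ, the sets {a_{ξ*}} ∪ B_{β_η,ξ*} converge to {a_{ξ*}}.

The value of ν is 1 on every term of this sequence and 0 on its limit. This contradicts the supposition. ∎

Fix an injection x ↦ x* from the reals into 2^ℕ with x*(0) = 1. For Y ∈ Tp(2) and α < 𝔠, define a real s(α,Y) as follows. If the least zero of Y is r_β with β < α, then s(α,Y) = r_β*. Otherwise s(α,Y) is constantly 0.

**Lemma 10.** There is a type 2 functional F such that s(α,Y) is computable from r_α and Y, uniformly, relative to ζ and F.

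*Proof.* We first fix some data that do not depend on Y.

Let α < 𝔠 be a limit ordinal, with cofinality λ and an increasing cofinal sequence (α_ξ)_{ξ<λ}. Take the sets Z_ξ from Lemma 9. For β < α put Z^α_β = Z_ξ, where ξ is least with β ≤ α_ξ. Put Z^α_α = Z_λ. Then:

1. ν(Z^α_β) ≠ ν(Z^α_α) for all β < α.
2. For each z there is a δ(α,z) < α such that z ∈ Z^α_β ⇔ z ∈ Z^α_α whenever δ(α,z) ≤ β < α.

Represent each ordinal α by the real r_α. The following data are then functions of finitely many reals and numbers: comparison of ordinals, the zero/successor/limit distinction, predecessors, the map x ↦ x* with its range and inverse, the sets Z^α_β, and the function δ. Code all of them, and ∃², into one type 2 functional F.

We compute s(α,Y) by the recursion theorem, and verify the algorithm by induction on α.

The real s(0,Y) is constantly 0. If s(β,Y)(0) = 0 and Y(r_β) = 0, then s(β+1,Y) = r_β*. Otherwise s(β+1,Y) = s(β,Y).

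Let α be a limit, and fix n. To find s(α,Y)(n), define a set Z by the following test. Given z ∈ 2^ℕ, put δ = δ(α,z) and compute s(δ,Y).

- If s(δ,Y)(n) = 1, then s(δ,Y) = r_β* for a unique β < δ. Put z in Z exactly when z ∈ Z^α_β.
- Otherwise, put z in Z exactly when z ∈ Z^α_α.

Since δ < α, this test converges for every z.

Suppose s(α,Y)(n) = 0. Then the second case always applies, so Z = Z^α_α.

Suppose s(α,Y)(n) = 1, and let r_β be the least zero of Y. If δ(α,z) > β, the first case applies to z, with this β. If δ(α,z) ≤ β, the second case applies, and by (2) it gives the same answer as Z^α_β. So Z = Z^α_β.

In both cases Z is nonempty, so ν(Z) can be computed by a call to ζ. By (1),

s(α,Y)(n) = 1 if and only if ν(Z) ≠ ν(Z^α_α). ∎

**Proof of (a).** Suppose Y has a zero. Its least zero is the unique real x = r_β with Y(x) = 0 and s(β,Y)(0) = 0. By Lemma 10, this property of x is decidable.

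Let Y′(f,m,n) be 0 if f = x* for a real x that has this property and satisfies x(n) = m. Let it be 1 otherwise. Then Y′ is total and computable from Y, ζ and F. It satisfies the hypothesis of NCC, and ζ(Y′) = min_≺(Y). ∎

**Proof of (b) for singular 𝔠.** Let τ = cf(𝔠) < 𝔠, and let (α_ξ)_{ξ<τ} be cofinal in 𝔠. Add τ and this sequence to the data coded in F.

Given Y, let Y′(r_ξ) be 0 if ξ < τ and s(α_ξ,Y)(0) = 1, and let it be 1 otherwise. Then Y has a zero if and only if s(τ,Y′)(0) = 1. By Lemma 10, ∃³ is computable from ζ and F. Since ζ was arbitrary, every partial NCC-realiser computes ∃³ relative to some type 2 functional. ∎

**Proof of (b) for regular 𝔠.** Take χ₁ = min_≺. Consider computations with arguments of type at most 2 that use S1–S9 and C₁.

We assign to each convergent state p a set D(p) of fewer than 𝔠 reals with the following property:

> If the type 2 arguments of p are changed only outside D(p), and the new state converges, then it has the same value as p.

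The definition is by recursion on the computation.

- For a structural scheme or S7, take the union of the sets assigned to the premises.
- For S8, take ⋃_n D(p_n), together with the real computed by the premises p_n.
- For C₁, where the least zero is a, take D(p′_a) ∪ ⋃_{x⪯a} D(p_x).

Each step forms a union of fewer than 𝔠 sets, so regularity gives |D(p)| < 𝔠. The stated property follows by induction. In the case C₁, the new functional agrees with the old one at all x ⪯ a, so its least zero is again a.

Suppose that e computes ∃³ relative to a type 2 functional F. Let Y₀ and Y_z be as in Section 5, with z ∉ D((e; F, Y₀)). Then e gives the same value on Y₀ and Y_z, which is impossible. So ζ_χ computes ∃³ relative to no type 2 functional. ∎

## 7. A question that remains open

A *Θ-functional* maps each G: 2^ℕ → ℕ to finitely many points f₁,…,f_k such that the cylinders determined by f_i↾G(f_i) cover 2^ℕ. Normann and Sanders [9] also make the stronger conjecture that partial NCC-realisers need not compute a Θ-functional.

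This is false when type 2 parameters are allowed. The reals that code such finite lists form a set that is decidable from G, and it is nonempty by compactness. So min_≺ computes a Θ-functional. By Theorem 3(a), every partial NCC-realiser does so relative to some type 2 functional.

The conjecture without such parameters is not settled here.
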